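\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\begin{document}

\title[Ribbon Graphs, Derivations, and Curves over $\Qbar$]
{Ribbon Graphs, Derivations, and\\ Algebraic Curves over $\Qbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{section}{-1}
\begin{abstract}
Mulase and Penkava showed that a ribbon graph with edges of length $1$
determines an algebraic curve over $\Qbar$, a Belyi map on it, and a
Strebel differential pulled back by that map, and that every curve over
$\Qbar$ comes from a trivalent graph. In this article a short proof is
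given that assumes neither Belyi's theorem nor Strebel's. The
simplification lies in the passage from $\CC$ to $\Qbar$. In place of
counting Galois conjugates of the curve, we apply a derivation of $\CC$
to the Laurent coefficients of one meromorphic function and observe that
the order of its pole drops.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sect: intro}

This article contains a short and complete proof of the theorem of Mulase
and Penkava \cite[Theorem~6.5]{MP} that links ribbon graphs, Strebel
differentials and curves over the field $\Qbar$ of algebraic numbers.

A metric ribbon graph $\Gamma$ prescribes how to glue flat strips into a
compact Riemann surface $C(\Gamma)$ with a Strebel differential $q$. The
theorem says that if all edges have length $1$, then $\Gamma$ is the
child's drawing of a unique Belyi map $f$ on $C(\Gamma)$, that $q$ is the
pull-back by $f$ of a fixed differential on $\PP$, and that $C(\Gamma)$
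is defined over $\Qbar$. Conversely, trivalent graphs with edge length $1$
produce all curves over $\Qbar$.

The proof in \cite{MP} is set within Strebel's theory \cite{Strebel}, and
takes both arithmetic assertions from Belyi's theorem \cite{Belyi}. When
the argument is written out in full, its longest part is the descent of a
Belyi map to $\Qbar$. Wolfart \cite{Wolfart}, K\"ock \cite{Koeck} and
Gonz\'alez-Diez \cite{GD} give proofs of this descent, and the recent
account \cite{Dj} follows K\"ock. All of them use the group
$\mathrm{Aut}(\CC)$. One defines the conjugates of a curve, shows that
there are finitely many coverings with given degree and branch values,
and converts a finite orbit into a number field of definition.

We dispense with these three steps. Let $g$ be a function whose only pole,
at a chosen point, has the least possible order. A derivation of $\CC$,
applied to the Laurent coefficients of $g$, produces a meromorphic function
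with a smaller pole, and this function has to vanish. It follows at once
that the equation between $f$ and $g$ has algebraic coefficients. The price
is that we do not obtain K\"ock's bound for the degree of the number field.

The choice of $g$ is taken from \cite[Theorem~2.2]{Koeck}, which builds on
ideas of Grothendieck and of Coombes and Harbater. That a derivation
preserving all local rings forces descent to the constants is a principle
of differential algebra, due to Matsuda \cite{Matsuda} and Buium
\cite{Buium}. We have not seen it used for Belyi maps, and we need none of
its general theory. The other ingredients are known, and we have only
shortened them. The gluing is the one in \cite{Kontsevich,MP,Zvonkine},
the formula $f=\sin^2(\pi z)$ is from \cite{MP}, the monodromy argument is
standard \cite{LZ}, and the construction of a Belyi map on a curve over
$\Qbar$ is Belyi's \cite{Belyi,Belyi2}.

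Besides covering spaces and elementary complex analysis, we use three
textbook facts. Compact Riemann surfaces correspond to function fields in
one variable over $\CC$. For each point $P$ of such a surface there is a
nonconstant meromorphic function with no pole other than $P$ (see
\cite{Forster} for both). In characteristic $0$, a derivation of a field
extends to its algebraic closure \cite[VIII, \S5]{Lang}.

In Section~\ref{sect: ribbon} we recall the surface $C(\Gamma)$, and in
Section~\ref{sect: drawing} the drawing of a Belyi map.
Section~\ref{sect: descent} contains the argument with derivations,
followed by Belyi's construction. The theorem is proved in
Section~\ref{sect: main}, together with its two complements
\cite[Corollary~6.6, Theorem~6.7]{MP}. The description of moduli spaces
in the earlier sections of \cite{MP} is neither used nor reproved.

\section{Ribbon graphs and Strebel differentials}\label{sect: ribbon}

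All graphs and Riemann surfaces are connected. Vertices of degree $1$ and
$2$ are allowed.

\begin{Def}
A \emph{ribbon graph} $\Gamma=(H,\sigma,\alpha)$ is a nonempty finite set
$H$ of \emph{half-edges} with a permutation $\sigma$ and a
fixed-point-free involution $\alpha$ that together act transitively. The
cycles of $\sigma$, $\alpha$ and $\tau=\sigma^{-1}\alpha$ are the
\emph{vertices}, \emph{edges} and \emph{boundary components}. A
\emph{metric} is a choice of lengths $L_x=L_{\alpha x}>0$ for $x\in H$.
The \emph{edge refinement} of $\Gamma$ has an additional vertex at the
midpoint of each edge.
\end{Def}

\begin{Def}
Let $\Gamma$ be a graph embedded in a compact Riemann surface $C$. A
meromorphic quadratic differential $q$ is a \emph{Strebel differential}
with critical graph $\Gamma$ if $q$ is positive along the open edges, and
each component of $C\setminus\Gamma$ has a conformal map $u$ onto the unit
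disk for which
\begin{equation}\label{eq: face}
q=-\frac{a^2}{4\pi^2}\frac{(du)^2}{u^2},\qquad a>0.
\end{equation}
The points $u=0$ are the \emph{marked points}, the numbers $a$ are the
\emph{perimeters}, and lengths are measured by $|\sqrt{q}|$.
\end{Def}

The horizontal leaves off $\Gamma$ are the circles $|u|=r$, of length $a$.
So if $q$ has no poles on $\Gamma$ and vanishes at the vertices, it is the
differential that \cite{Strebel} associates with these marked points and
perimeters. By the Schwarz lemma, $u$ is determined up to a rotation by
the point $u=0$. Hence \emph{the embedded graph, the marked points and the
perimeters determine $q$.}

Now let $\Gamma$ be a metric ribbon graph. For each $x\in H$ take a
half-strip
$$
T_x=\{z\in\CC \mid 0\le \mathrm{Re}\,z\le L_x,\ \mathrm{Im}\,z\ge 0\},
$$
write its points as $(x,z)$, and identify
\begin{align}
(x,L_x+iy)&\sim(\tau x,iy), & y&\ge 0,\label{eq: sides}\\
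(x,s)&\sim(\alpha x,L_x-s), & 0&\le s\le L_x.\label{eq: bases}
\end{align}
The first rule joins the half-strips of a boundary component of total
length $a$ into a cylinder $\{\mathrm{Im}\,z\ge0\}/a\mathbb{Z}$. The
coordinate $u=e^{2\pi iz/a}$ makes this a punctured closed disk, and we
fill in its center. The second rule sews these disks into a closed oriented
surface $C(\Gamma)$.

Since $\tau\alpha=\sigma^{-1}$, the corners are identified along the
cycles of $\sigma$. The bases of the half-strips therefore form a copy of
$\Gamma$, with $\sigma$ as the counterclockwise order at each vertex. A
vertex of degree $m$ is surrounded by $2m$ right angles, and $w=z^{2/m}$,
with $z$ measured from the vertex, is a coordinate there. Away from the
vertices and the centers we use the coordinates $z$, whose transition
functions are $z\mapsto\pm z+\text{const}$. Thus $C(\Gamma)$ is a compact
Riemann surface, and
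$$
q=(dz)^2
$$
is well defined. It equals $\frac{m^2}{4}w^{m-2}(dw)^2$ at a vertex and
has the form \eqref{eq: face} on each disk. So $q$ is a Strebel
differential whose critical graph is $\Gamma$, with the given lengths.
This is the pair constructed in \cite[Section~5]{MP}.

\section{Belyi maps and child's drawings}\label{sect: drawing}

\begin{Def}
A \emph{Belyi map} is a nonconstant holomorphic map $f:C\to\PP$ from a
compact Riemann surface, with branch values in $\{0,1,\infty\}$. It is
\emph{clean} if every point over $1$ has ramification index $2$. Its
\emph{child's drawing} is the graph $f^{-1}([0,1])$, with black vertices
$f^{-1}(0)$ and white vertices $f^{-1}(1)$.
\end{Def}

Near a vertex of ramification index $e$, either $f$ or $f-1$ equals $t^e$
in a suitable coordinate $t$. The vertex therefore has degree $e$. Let
$\sigma_0$ and $\sigma_1$ be the permutations that turn each edge of the
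drawing counterclockwise to the next one about its black and its white
end. An isomorphism of drawings is a bijection of edges that respects
$\sigma_0$ and $\sigma_1$. An isomorphism of Belyi maps $f_1,f_2$ is a
biholomorphic map $h$ with $f_2\circ h=f_1$.

\begin{prop}\label{prop: monodromy}
The permutations $\sigma_0,\sigma_1$ together act transitively. Two Belyi
maps are isomorphic if and only if their drawings are.
\end{prop}

\begin{proof}
Over $\CC\setminus\{0,1\}$ a Belyi map is a connected covering, and each
edge contains exactly one point over $1/2$. The fundamental group based at
$1/2$ is generated by two loops that follow the interval toward $0$ or
$1$, go once around that point counterclockwise, and return. By the local
form $t^e$, they act on the fiber as $\sigma_0$ and $\sigma_1$. This gives
transitivity, and shows that an isomorphism of drawings comes from an
isomorphism $h$ of coverings. Locally $h=f_2^{-1}\circ f_1$, so $h$ is
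biholomorphic. It takes small punctured disks over $0,1,\infty$ to such
disks, and so extends across the punctures. The converse is clear.
\end{proof}

In particular, if $f$ is clean, then $\sigma=\sigma_0$ and
$\alpha=\sigma_1$ define a ribbon graph $\Gamma_f$, and the drawing of $f$
is its edge refinement.

\section{Derivations and fields of definition}\label{sect: descent}

\begin{Def}
A compact Riemann surface is \emph{defined over $\Qbar$} if its field of
meromorphic functions is $\CC(f,g)$, where $F(f,g)=0$ for an irreducible
polynomial $F\in\Qbar[X,Y]$. We then say that $f$ is defined over $\Qbar$
as well.
\end{Def}

Normalizing the plane curve $F=0$ shows that this is the same as having a
nonsingular projective model over $\Qbar$.

A \emph{derivation} of $\CC$ is an additive map $\delta:\CC\to\CC$ with
$\delta(ab)=a\delta(b)+b\delta(a)$. It vanishes on the integers. If $b$ is
transcendental, we can include it in a transcendence basis of $\CC$ over
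$\QQ$ and extend $\partial/\partial b$ to $\CC$. Hence \emph{a complex
number annihilated by every derivation is algebraic.}

\begin{thm}\label{thm: descent}
If $f:C\to\PP$ is a Belyi map, then $C$ and $f$ are defined over $\Qbar$.
\end{thm}

\begin{proof}
Fix a point $P$ with $f(P)=2$, so that $t=f-2$ is a coordinate at $P$.
Among the nonconstant functions with no pole other than $P$, choose $g$
with the least pole order $m$, and normalize it so that
\begin{equation}\label{eq: g}
g=t^{-m}+\sum_{n>-m}a_nt^n,\qquad a_0=0.
\end{equation}
Let $F\in\CC[X,Y]$ be the irreducible polynomial with $F(f,g)=0$, scaled
so that one of its coefficients is $1$. Consider the map from $C$ to the
normalization of $F=0$. The point $P$ is alone in its fiber, since $g$ has
no other pole, and it is unramified, since $f$ is unramified there. So the
map has degree $1$, and $f,g$ generate the function field of $C$.

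Let $\delta$ be any derivation of $\CC$, and let $F^\delta$ be the result
of applying it to the coefficients of $F$. The partial derivative $F_Y$ is
not divisible by $F$, so
$$
g^*=-\frac{F^\delta(f,g)}{F_Y(f,g)}
$$
is a meromorphic function on $C$. We compute its Laurent series at an
arbitrary point. Choose a coordinate $t$ there with $f=c+t^e$, where $e$
is a nonzero integer and $c=0$ if $e<0$. The formula
$$
D\Bigl(\sum b_nt^n\Bigr)=\sum\delta(b_n)\,t^n-\delta(c)\sum nb_nt^{n-1}
$$
defines a derivation of the field $\CC((t))$ of formal Laurent series. It
extends $\delta$ and preserves $\CC[[t]]$. Because $f$ is a Belyi map,
either $e=1$ or $c\in\{0,1\}$. In both cases
$$
Df=\delta(c)\,(1-et^{e-1})=0.
$$
Applying $D$ to $F(f,g)=0$ now gives $F^\delta(f,g)+F_Y(f,g)\,Dg=0$, that
is,
$$
g^*=Dg.
$$

Thus $g^*$ is holomorphic wherever $g$ is. At $P$ we have $c=2$, so
\eqref{eq: g} gives $g^*=\sum_{n>-m}\delta(a_n)t^n$. By the minimality of
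$m$, the function $g^*$ is constant, and its value is $\delta(a_0)=0$.

Therefore $F$ divides $F^\delta$. Comparing degrees, we get
$F^\delta=\lambda F$ with $\lambda\in\CC$, and the coefficient $1$ of $F$
shows that $\lambda=0$. So every derivation annihilates the coefficients
of $F$, and they are algebraic.
\end{proof}

\begin{rem}
The curve $g^2=f(f-1)(f-b)$ with $b$ transcendental shows where the
hypothesis enters. If $\delta(b)=1$, then $g^*=-f(f-1)/(2g)$ acquires a
new pole, at the ramification point over $b$.
\end{rem}

For the opposite direction we follow Belyi. We use repeatedly that a branch
value of $p\circ h$ is either a branch value of $p$ or the image under $p$
of a branch value of $h$.

\begin{prop}\label{prop: trivalent}
If $C$ is defined over $\Qbar$, it has a clean Belyi map with ramification
index $3$ at every point over $0$.
\end{prop}

\begin{proof}
Write the function field as $\CC(h,g)$, with $h$ nonconstant and
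$F(h,g)=0$ for an irreducible $F\in\Qbar[X,Y]$. A finite branch value of
$h$ is a root of the leading coefficient or of the discriminant of $F$
with respect to $Y$. So the branch values lie in
$S\cup\QQ\cup\{\infty\}$ for a finite Galois-stable set $S\subset\Qbar$.

If $S$ is nonempty, put $p=\prod_{s\in S}(X-s)\in\QQ[X]$. Then $p\circ h$
has the same property, with $S$ replaced by the set
$\{p(b)\mid p'(b)=0\}$, which is Galois-stable and smaller. By induction
we may assume that $S$ is empty. After an affine change of $h$, its branch
values lie in $\{0,1,\dots,n,\infty\}$ for some $n\ge1$.

Next, put
$$
\beta=\prod_{k=0}^n(X-k)^{(-1)^k\binom nk},
\qquad\text{so that}\qquad
\frac{\beta'}{\beta}=\frac{(-1)^n\,n!}{X(X-1)\cdots(X-n)},
$$
as one sees by comparing residues. Then $\beta$ is unramified outside
$\{0,\dots,n,\infty\}$. It sends $0,\dots,n$ to $0$ or $\infty$, and it
sends $\infty$ to $1$ because the exponents add up to $0$. Hence
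$\beta\circ h$ is a Belyi map.

Finally, compose with a M\"obius transformation to obtain a function whose
branch values are cube roots of unity, and let $v$ be its cube. Then $v$
is a Belyi map with index $3$ at every point over $0$ and $\infty$. Put
$$
f=-\frac{4v}{(v-1)^2}=1-\Bigl(\frac{v+1}{v-1}\Bigr)^2.
$$
As a function of $v$, this has simple zeros at $0$ and $\infty$, and its
only critical points are $-1\mapsto1$ and $1\mapsto\infty$. Since $v$ is
unramified over $-1$, the map $f$ is as required.
\end{proof}

\section{Ribbon graphs and curves over $\Qbar$}\label{sect: main}

Let $\zeta$ be the coordinate on $\PP$, and put
$$
q_0=\frac{(d\zeta)^2}{4\pi^2\zeta(1-\zeta)}.
$$
By \emph{the loop} we mean the ribbon graph with one vertex and one edge.

\begin{thm}[Mulase--Penkava]\label{thm: main}
Let $\Gamma$ be a ribbon graph with all edges of length $1$, and let $q$
be the Strebel differential on $C(\Gamma)$.
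\begin{enumerate}
\item There is a clean Belyi map $f=f_\Gamma$ on $C(\Gamma)$ whose drawing
is the edge refinement of $\Gamma$, with white vertices at the midpoints.
It satisfies $q=f^*q_0$.
\item This drawing determines $f$ up to isomorphism. Unless $\Gamma$ is
the loop, no other Belyi map on $C(\Gamma)$ has the same drawing.
\item $C(\Gamma)$ and $f$ are defined over $\Qbar$.
\end{enumerate}
Conversely, every nonsingular projective curve over $\Qbar$ is isomorphic,
as a Riemann surface, to $C(\Gamma)$ for a trivalent ribbon graph $\Gamma$
with all edges of length $1$.
\end{thm}

\begin{proof}
(1) On every half-strip put
$$
f=\sin^2(\pi z).
$$
This function is even and has period $1$, so it respects
\eqref{eq: sides} and \eqref{eq: bases}. It is holomorphic where $z$ is a
coordinate, and it is continuous at the vertices, hence holomorphic there
too. On a disk of perimeter $k$ it equals $(2-u^k-u^{-k})/4$, so it has a
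pole of order $k$ at the marked point.

The vertices go to $0$ and the marked points to $\infty$. Elsewhere
$df=\pi\sin(2\pi z)\,dz$ vanishes only at the midpoints $z=1/2$, to first
order, and these are exactly the points where $f=1$. So $f$ is a clean
Belyi map. Its value lies in $[0,1]$ if and only if $z$ is real, which
identifies the drawing. The equation $(df)^2=4\pi^2f(1-f)(dz)^2$ says that
$f^*q_0=q$.

(2) The first assertion is Proposition~\ref{prop: monodromy}. Let $f_1$ be
a Belyi map on $C(\Gamma)$ with the same black vertices, white vertices
and edges as $f$. Both $R=f/(f-1)$ and $R_1=f_1/(f_1-1)$ are Belyi maps.
Their zeros are the black vertices and their poles are the white ones,
with the degrees as multiplicities. Hence $R_1=cR$ for a constant
$c\ne0$. If some perimeter exceeds $1$, then $f$ has a multiple pole. So
$1$ is a branch value of $R$, and $c$ is a branch value of $R_1$. This
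forces $c=1$ and $f_1=f$. If all perimeters equal $1$, then
$\sigma=\alpha$, and by transitivity $\Gamma$ is the loop.

(3) Apply Theorem~\ref{thm: descent} to $f$.

For the converse, let $C$ be defined over $\Qbar$, and take $f$ as in
Proposition~\ref{prop: trivalent}. The graph $\Gamma=\Gamma_f$ is
trivalent; give its edges length $1$. By (1), the maps $f$ and $f_\Gamma$
have isomorphic drawings. Proposition~\ref{prop: monodromy} then gives
$C\cong C(\Gamma)$.
\end{proof}

\begin{rem}
The loop does not occur in \cite[Theorem~6.5]{MP}, where all degrees are
at least $3$. It is a true exception: its Belyi map is unramified over
$\infty$, and can be composed with any M\"obius transformation that fixes
$0$ and $1$ and preserves $[0,1]$.
\end{rem}

Multiplying all lengths by a constant does not change $C(\Gamma)$. So the
next statement covers all graphs whose edge lengths have rational ratios.

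\begin{cor}
Let $\Gamma$ have integer edge lengths, and let $\widetilde\Gamma$ be its
subdivision into edges of length $1$. Then $C(\Gamma)$ is defined over
$\Qbar$, and $q=f^*q_0$ for a Belyi map $f$ whose drawing is the edge
refinement of $\widetilde\Gamma$. This map is unique unless
$\widetilde\Gamma$ is the loop.
\end{cor}

\begin{proof}
Subdivision cuts the half-strips along vertical lines, which
\eqref{eq: sides} glues together again. So $\Gamma$ and $\widetilde\Gamma$
give the same surface and differential, and Theorem~\ref{thm: main}
applies.
\end{proof}

\begin{thm}
The assignment $\Gamma\mapsto f_\Gamma$ is a bijection from isomorphism
classes of ribbon graphs to isomorphism classes of clean Belyi maps, or
equivalently of their drawings. Its inverse is Grothendieck's
correspondence $f\mapsto\Gamma_f$. For every clean Belyi map $f$, the
pull-back $f^*q_0$ is the unique Strebel differential that has marked
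points $f^{-1}(\infty)$ and critical graph $\Gamma_f$ with all edges of
length $1$.
\end{thm}

\begin{proof}
Theorem~\ref{thm: main}(1) gives $\Gamma_{f_\Gamma}=\Gamma$. By
Proposition~\ref{prop: monodromy}, every clean $f$ is therefore isomorphic
to $f_{\Gamma_f}$, and the isomorphism carries $f^*q_0$ to the Strebel
differential of $C(\Gamma_f)$. Uniqueness was noted in
Section~\ref{sect: ribbon}, the perimeters being sums of edge lengths.
\end{proof}

The word ``clean'' is implicit in \cite[Theorem~6.7]{MP}, since the
drawings that occur there are edge refinements. For arbitrary Belyi maps,
the bijection with their drawings is Proposition~\ref{prop: monodromy}.

\end{document}
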